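# Partitioning subcubic digraphs into a connected acyclic set and an independent set: a min–max theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A CAI-partition of a digraph splits its vertices into a connected acyclic set and an independent set. Cambie, Dross, Knauer, La and Valicov proved that every planar bipartite 2-connected subcubic oriented graph has one. They asked whether planarity can be dropped, and whether triangle-freeness suffices. We answer both questions affirmatively: it is enough to exclude four vertex-disjoint directed triangles, and four is best possible. This follows from a min–max theorem that characterizes all subcubic digraphs with a CAI-partition and gives a polynomial-time algorithm. For maximum degree four the problem is NP-complete, even for planar bipartite 2-connected oriented graphs.

## 1. Introduction

Graphs are finite and loopless, and may have parallel edges. A digraph is an orientation of such a graph. Degrees, connectivity and independence refer to the underlying graph, so a digon contributes two to the degree of each end. An *oriented graph* is an orientation of a simple graph. *Subcubic* means of maximum degree at most three.

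A *CAI-partition* of a digraph $D$ is a partition $(A,I)$ of $V(D)$ such that $I$ is independent and $D[A]$ is connected and has no directed cycle. For an undirected graph, one requires $A$ to induce a tree.

### Previous results

The best previous result for subcubic oriented graphs is the main theorem of [2], proved by discharging.

> **Theorem (Cambie, Dross, Knauer, La, Valicov [2]).** Every planar bipartite 2-connected subcubic oriented graph has a CAI-partition.

They show that no hypothesis other than planarity can simply be omitted, and ask:

> **Question [2].** Does every oriented bipartite or triangle-free 2-connected subcubic graph admit a CAI-partition?

I know of no subsequent progress on this question. One motivation of [2] was Barnette's conjecture, of which a proof has since been announced [12]. Its dual form gives partitions of Eulerian triangulations into two forests, rather than CAI-partitions.

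Among undirected graphs, CAI-partitions exist for cyclically 4-edge-connected cubic graphs of order $2 \bmod 4$ [13] and for simple 2-connected series-parallel graphs [2]. In cubic graphs they are closely tied to the maximum genus [6, 11]. Deciding their existence in general undirected graphs is NP-hard [3]. Their connection with Barnette's conjecture goes back to [1].

### New results

**Theorem 1.** *Every 2-connected subcubic oriented graph without four vertex-disjoint directed triangles has a CAI-partition. If there is no directed triangle, any one prescribed vertex can be placed in the independent set.*

This removes both planarity and bipartiteness from the theorem of [2] and answers both forms of the question. It is sharp: the truncated tetrahedron with four directed triangles has no CAI-partition [2].

Theorem 1 follows from an exact result. Let $G$ be a connected graph, and let $c(\cdot)$ count components. For $F\subseteq E(G)$ put
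$$\rho_G(F)=|F|-c(G-F)+1 .$$
This is the largest number of edges of $F$ that can be deleted together without disconnecting $G$. In other words, $\rho_G$ is the rank function of the cographic matroid. A vertex set $I$ is *nonseparating* if $G-I$ is nonempty and connected.

Let $D$ be an orientation of a connected subcubic graph $G$. A cycle is *full* if all its vertices have degree three in $G$. A *packing* is a possibly empty family $\mathcal C$ of vertex-disjoint full directed cycles. Let $\partial C$ be the set of edges outside $E(C)$ with at least one end on $C$, and let $\partial\mathcal C=\bigcup_{C\in\mathcal C}\partial C$.

**Theorem 2.** *Let $D$ be a connected subcubic digraph with underlying graph $G$. Then*
$$\min_I\ \#\{\text{directed cycles of }D-I\}\;=\;\max_{\mathcal C}\ \bigl(|\mathcal C|-\rho_G(\partial\mathcal C)\bigr),$$
*where $I$ ranges over nonseparating independent sets and $\mathcal C$ over packings. An optimal $I$ and an optimal $\mathcal C$ can be found in polynomial time.*

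*In particular, $D$ has a CAI-partition if and only if $\rho_G(\partial\mathcal C)\ge|\mathcal C|$ for every packing $\mathcal C$.*

Three is the exact degree threshold for tractability, unless P = NP.

**Theorem 3.** *Deciding whether a planar bipartite 2-connected oriented graph of maximum degree four has a CAI-partition is NP-complete.*

### Method

Section 2 adapts Nebeský's approach to the maximum genus [9, 10], namely his deficiency function and the use of transversal theory. The link between maximum genus and nonseparating independent sets is due to Huang and Liu [6]. The main new step is Lemma 7. It shows that every critical piece of the resulting decomposition, other than a cycle, can be reduced to a subdivision of $K_4$. In a subdivided $K_4$ we can choose which cycle survives.

The existence proofs use only one external result.

**Rado's theorem** (in the form due to Perfect [14, 15]). *Let $(E_j)_{j\in J}$ be a finite family of subsets of a matroid with rank function $\rho$. Call $S\subseteq J$ free if there are distinct elements $e_j\in E_j$, $j\in S$, forming an independent set. The free sets are the independent sets of a matroid on $J$ with rank function*
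$$r(S)=\min_{S'\subseteq S}\Bigl(|S\setminus S'|+\rho\bigl(\textstyle\bigcup_{j\in S'}E_j\bigr)\Bigr).\tag{R}$$

## 2. Deficiency and critical graphs

For a connected graph $H$ let $\beta(H)=|E(H)|-|V(H)|+1$. Call $H$ *odd* or *even* according to the parity of $\beta(H)$, and set $\varepsilon(H)=1$ or $0$ respectively. Let $b(\cdot)$ count odd components. Following Nebeský [9], define
$$\varphi_H(F)=b(H-F)-\rho_H(F),\qquad \xi(H)=\max_{F\subseteq E(H)}\varphi_H(F).$$
Note that $\varphi_H(\emptyset)=\varepsilon(H)$.

We use three identities. First, $\beta(H)=\rho_H(F)+\sum_X\beta(X)$, where $X$ ranges over the components of $H-F$. Hence
$$\varphi_H(F)\equiv\beta(H)\pmod 2.\tag{1}$$

Second, if $X$ is a component of $H-F$ and $F'\subseteq E(X)$, then $\rho_H(F\cup F')=\rho_H(F)+\rho_X(F')$. Hence
$$\varphi_H(F\cup F')=\varphi_H(F)+\varphi_X(F')-\varepsilon(X).\tag{2}$$

Third, let $d_F(X)$ be the number of ends of edges of $F$ lying in $X$, so that an edge with both ends in $X$ counts twice. Summing over the components of $H-F$,
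$$\varphi_H(F)+1=\sum_X\Bigl(1+\varepsilon(X)-\tfrac12 d_F(X)\Bigr).\tag{3}$$

Call a connected graph $H$ *critical* if it is odd and $\varphi_H(F)\le-1$ for every nonempty $F\subseteq E(H)$. Cycles and $K_4$ are examples.

**Lemma 4.** *A critical graph $H$ is bridgeless, has minimum degree at least two, and satisfies $\xi(H-e)=0$ for every edge $e$.*

*Proof.* A bridge $e$ would have $\rho_H(\{e\})=0$ and hence $\varphi_H(\{e\})\ge0$. So $H$ is bridgeless. It has an edge because it is odd, so its minimum degree is at least two.

For every edge $e$, the graph $H-e$ is connected and even, and $\varphi_H(\{e\})=-1$. By (2), every $F\subseteq E(H-e)$ satisfies $\varphi_{H-e}(F)=\varphi_H(F\cup\{e\})+1\le0$. ∎

A *reducing set* of a connected subcubic graph $H$ is a nonseparating independent set all of whose vertices have degree three in $H$.

**Lemma 5.** *Let $M$ be a reducing set of $H$, let $X$ be a connected subgraph of $H-M$, and let $M'$ be a reducing set of $X$. Then $M\cup M'$ is a reducing set of $H$.*

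*Proof.* All three edges at a vertex of $M'$ belong to $X$, so all its neighbours lie in $X-M'$. Thus $M\cup M'$ is independent. Since $X-M'$ is connected, any path of $H-M$ with ends outside $M'$ can be rerouted to avoid $M'$. ∎

Now let $H$ be connected and subcubic. Choose $F\subseteq E(H)$ with $\varphi_H(F)=\xi(H)$, inclusion-wise maximal with this property. Let $\mathcal O$ be the set of odd components of $H-F$. For $X\in\mathcal O$, let $\partial X$ be the set of edges of $F$ with an end in $X$. For $\mathcal S\subseteq\mathcal O$ put $\partial\mathcal S=\bigcup_{X\in\mathcal S}\partial X$.

Apply Rado's theorem to $(\partial X)_{X\in\mathcal O}$ in the cographic matroid of $H$. Thus $\mathcal S$ is free if there are distinct edges $e_X\in\partial X$, $X\in\mathcal S$, whose joint deletion leaves $H$ connected. Let $r$ be the rank function of the resulting matroid on $\mathcal O$.

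**Lemma 6.** *In this setting the following hold.*

- *(a) Every odd component of $H-F$ is critical, and every even component is a single vertex.*
- *(b) $r(\mathcal O)=\rho_H(F)=|\mathcal O|-\xi(H)$.*
- *(c) For every basis $\mathcal B$, there is a reducing set $M$ of $H$, disjoint from all members of $\mathcal O\setminus\mathcal B$, such that every cycle of $H-M$ is a subgraph of a member of $\mathcal O\setminus\mathcal B$.*
- *(d) If $\xi(H)=0$, then $H$ has a reducing set $M$ such that $H-M$ is a tree.*

*Proof.* (a) Let $X$ be a component of $H-F$. By (2) and the choice of $F$, we have $\varphi_X(F')<\varepsilon(X)$ for every nonempty $F'\subseteq E(X)$. If $X$ is odd, (1) shows that it is critical. If $X$ is even and has an edge $e$, then $\varphi_X(\{e\})\ge-1$. By (1) this gives $\varphi_X(\{e\})\ge0$, a contradiction.

(b) The second equality is the definition of $\varphi_H(F)$, and clearly $r(\mathcal O)\le\rho_H(F)$. For $\mathcal S\subseteq\mathcal O$, the members of $\mathcal S$ are odd components of $H-\partial\mathcal S$. Therefore
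$$|\mathcal S|-\rho_H(\partial\mathcal S)\le\varphi_H(\partial\mathcal S)\le\varphi_H(F)=|\mathcal O|-\rho_H(F).$$
By (R), $r(\mathcal O)\ge\rho_H(F)$.

We prove (c) and (d) together by induction on $|E(H)|$. Statement (d) for $H$ follows from (c) for $H$, because $\mathcal O$ is a basis when $\xi(H)=0$. It thus suffices to prove (c), assuming (d) for graphs with fewer edges.

Let $R=\{e_X:X\in\mathcal B\}$ witness that $\mathcal B$ is free. By (b), $|F\setminus R|=c(H-F)-1$. Since $H-R$ is connected, $F\setminus R$ forms a spanning tree on the set of components of $H-F$.

Fix $X\in\mathcal B$ and an end $w_X$ of $e_X$ in $X$. By Lemma 4, $w_X$ has degree two in $X$ and three in $H$, and $e_X$ is the only edge of $F$ at $w_X$. Choose an edge $f=w_Xw'$ of $X$. By Lemma 4 and induction, $X-f$ has a reducing set $N_X$ such that $T=X-f-N_X$ is a tree.

Neither end of $f$ has degree three in $X-f$, so both ends lie in $T$. As $w_X$ has degree one in $X-f$, it is a leaf of $T$ and has no neighbour in $N_X$. Hence $J_X=N_X\cup\{w_X\}$ is independent in $X$, and $X-J_X=T-w_X$ is a tree.

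Put $M=\bigcup_{X\in\mathcal B}J_X$. All its vertices have degree three in $H$. Vertices of $N_X$ meet no edge of $F$, and $w_X$ meets only $e_X$. Since the edges $e_X$ are distinct, no edge of $F$ has both ends in $M$. So $M$ is independent.

Deleting $M$ removes every edge of $R$ and no edge of $F\setminus R$. Thus $H-M$ consists of the trees $X-J_X$, the single-vertex even components, and the members of $\mathcal O\setminus\mathcal B$, joined in the pattern of a tree by $F\setminus R$. This proves (c). ∎

## 3. Critical graphs reduce to $K_4$

**Lemma 7.** *Let $H$ be a critical subcubic graph that is not a cycle. Then there are a reducing set $M$ of $H$ and a subdivision $K\subseteq H-M$ of $K_4$ that contains every cycle of $H-M$.*

*Proof.* We use induction on $|V(H)|$. By Lemma 4, $H$ has a vertex $u$ of degree three. Let $U$ be the set of edges at $u$, and put $H'=H-u$. Each component of $H'$ receives at least two edges of $U$, since $H$ is bridgeless. So $H'$ is connected. It is odd because $\beta(H')=\beta(H)-2$.

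We have $\varphi_H(U)=-1$, so (2) gives
$$\varphi_H(U\cup F')=\varphi_{H'}(F')-2\qquad\text{for all }F'\subseteq E(H').\tag{4}$$
Since $H$ is critical and $H'$ is odd, it follows that $\xi(H')=1$.

Apply Lemma 6 to $H'$. From now on, $\mathcal O$ and $\partial$ refer to $H'$. The matroid on $\mathcal O$ has rank $|\mathcal O|-1$. So it has a circuit $\mathcal S$, and $\mathcal O\setminus\{X\}$ is a basis for every $X\in\mathcal S$.

**Case 1: some $X\in\mathcal S$ is not a cycle.** By Lemma 6(c), $H'$ has a reducing set $M_0$ disjoint from $X$ such that all cycles of $H'-M_0$ lie in $X$. The graph $X$ is critical, so induction gives a reducing set $M_1$ of $X$ and a subdivision $K\subseteq X-M_1$ of $K_4$ containing all cycles of $X-M_1$. By Lemma 5, $M=\{u\}\cup M_0\cup M_1$ is a reducing set of $H$. Every cycle of $H-M$ lies in $K$.

**Case 2: every member of $\mathcal S$ is a cycle.** Since $\mathcal S$ is minimally dependent, (R) gives $\rho_{H'}(\partial\mathcal S)\le|\mathcal S|-1$. Therefore
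$$1\ge\varphi_{H'}(\partial\mathcal S)=b(H'-\partial\mathcal S)-\rho_{H'}(\partial\mathcal S)\ge|\mathcal S|-(|\mathcal S|-1)=1 .$$
Equality holds throughout. In particular, the odd components of $H'-\partial\mathcal S$ are exactly the members of $\mathcal S$.

Put $F^*=U\cup\partial\mathcal S$. By (4), $\varphi_H(F^*)=-1$, so the sum in (3) for $H$ and $F^*$ is zero. The component $\{u\}$ contributes $-\frac12$. Hence some other component $C$ contributes a positive amount. At least two edges join $C$ to the rest of $H$, since $H$ is bridgeless. A positive contribution therefore forces $C$ to be odd and $d_{F^*}(C)\le3$.

Thus $C\in\mathcal S$, and $C$ is a cycle. It has no chord in $H$, since a chord would add two more to $d_{F^*}(C)$. Let $W$ be the set of edges between $C$ and $Z=H-V(C)$. Then $|W|\le3$, and each component of $Z$ receives at least two edges of $W$. So $Z$ is connected. Criticality gives
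$$-1\ge\varphi_H(W)=2+\varepsilon(Z)-|W| .$$
Hence $|W|=3$, $Z$ is even, and $\varphi_H(W)=-1$. By (2), every $F'\subseteq E(Z)$ satisfies $\varphi_Z(F')=\varphi_H(W\cup F')+1\le0$. So $\xi(Z)=0$.

By Lemma 6(d), $Z$ has a reducing set $M$ such that $Z-M$ is a tree. The vertices of $M$ have degree three in $Z$, so they meet no edge of $W$. Thus $M$ is a reducing set of $H$, and $H-M$ consists of $C$, the tree $Z-M$, and the three edges of $W$.

These three edges have distinct ends on $C$, because $H$ is subcubic. Adding them to $Z-M$ gives a tree in which those ends are leaves. The minimal subtree containing these three leaves is a subdivision of $K_{1,3}$. Together with $C$ it forms a subdivision of $K_4$ that contains every cycle of $H-M$. ∎

**Corollary 8.** *Let $H$ be a critical subcubic graph that is not a cycle, with any orientation. Then $H$ has a reducing set whose deletion leaves exactly one cycle, and that cycle is not directed.*

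*Proof.* Take $M$ and $K$ from Lemma 7, and let $x$ be a branch vertex of $K$. Two of the three edges at $x$ both enter $x$ or both leave $x$. They lie on the subdivided edges from $x$ to two other branch vertices $y,z$. Let $v$ be the fourth branch vertex.

The graph $K-v$ is connected. Its only cycle is the subdivided triangle $xyz$, which is not directed. By Lemma 5, $M\cup\{v\}$ is the required set. ∎

## 4. Proof of Theorem 2

**The minimum is at least the maximum.** Let $I$ be a nonseparating independent set and $\mathcal C$ a packing. For each $C\in\mathcal C$ that meets $I$, choose $v_C\in I\cap V(C)$. Let $e_C$ be the edge at $v_C$ not on $C$.

No edge has two ends in $I$. So the edges $e_C$ are distinct, and after their deletion every vertex of $I$ still has an edge to the connected graph $G-I$. Their deletion therefore leaves $G$ connected. Hence at most $\rho_G(\partial\mathcal C)$ members of $\mathcal C$ meet $I$, and at least $|\mathcal C|-\rho_G(\partial\mathcal C)$ survive in $D-I$.

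**Equality is attained.** Apply Lemma 6 to $G$. Let $\mathcal D$ consist of those members of $\mathcal O$ that are full directed cycles. Then $\mathcal D$ is a packing, and the two definitions of $\partial$ agree on its members.

Extend a maximal free subset of $\mathcal D$ to a basis $\mathcal B$. By (R), there is a packing $\mathcal C\subseteq\mathcal D$ with
$$|\mathcal D\setminus\mathcal B|=|\mathcal D|-r(\mathcal D)=|\mathcal C|-\rho_G(\partial\mathcal C).\tag{5}$$

Start with the reducing set given by Lemma 6(c). After its deletion, every cycle lies in one of the disjoint graphs $X\in\mathcal O\setminus\mathcal B$, and these graphs are untouched. Enlarge the set in two steps.

1. For each such $X$ that is not a cycle, add the reducing set of $X$ given by Corollary 8. By Lemma 5 we still have a reducing set of $G$. No directed cycle remains in $X$.
2. For each such $X$ that is a directed cycle but is not full, add one vertex of $X$ that has degree two in $G$. Its neighbours lie on $X$, which contains no other chosen vertex, and the rest of $X$ is a path. So the set remains independent and nonseparating.

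Let $I$ be the resulting set. The directed cycles of $D-I$ are exactly the members of $\mathcal D\setminus\mathcal B$. By (5), $I$ and $\mathcal C$ attain equality.

**The algorithm.** Nebeský [9] proved that $\xi(H)=\beta(H)-2\gamma_M(H)$ for connected $H$, where $\gamma_M$ is the maximum orientable genus. Furst, Gross and McGeoch [5] showed that $\gamma_M$ can be computed in polynomial time. So $\xi$ can be computed in polynomial time. By (2), for every $F_0\subseteq E(H)$,
$$\max_{F\supseteq F_0}\varphi_H(F)=\sum_X\xi(X)-\rho_H(F_0),$$
where $X$ ranges over the components of $H-F_0$. We can therefore test whether $F_0$ is contained in a maximizer of $\varphi_H$. Adding edges greedily, subject to this test, produces an inclusion-wise maximal maximizer.

Matroid intersection [4] finds the free sets, their representatives, and the minimizers in (R) in polynomial time. The construction in Lemma 6 recurses on vertex-disjoint subgraphs with fewer edges, so it makes polynomially many calls in total. The construction in Lemma 7 calls itself at most once, on a smaller graph. Hence $I$ and $\mathcal C$ are found in polynomial time. ∎

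**Remark.** If $G$ is cubic, step 2 does nothing, and $G-I$ has exactly $\xi(G)$ cycles, pairwise disjoint. Then $|I|=(\beta(G)-\xi(G))/2=\gamma_M(G)$. By [6], this is the maximum size of a nonseparating independent set. So if an orientation of a cubic graph has a CAI-partition, it has one in which $I$ is a maximum nonseparating independent set.

## 5. Proof of Theorem 1 and further consequences

For a digraph $D$, let $w(D)$ be the maximum of $2t_2+t_3$ over all vertex-disjoint families consisting of $t_2$ directed digons and $t_3$ directed triangles. For connected $D$, let $\ell(D)$ be the number of leaves of the tree obtained by contracting all edges that are not bridges. If there is no bridge, $\ell(D)=0$.

**Theorem 9.** *Every connected subcubic digraph $D$ has a nonseparating independent set whose deletion leaves at most*
$$\max\Bigl\{0,\ \Bigl\lfloor\frac{w(D)+\ell(D)}2\Bigr\rfloor-1\Bigr\}$$
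*directed cycles. In particular, $D$ has a CAI-partition if $w(D)+\ell(D)\le3$.*

*Proof.* Let $\mathcal C$ be a nonempty packing and put $F=\partial\mathcal C$. Each $C\in\mathcal C$ is a component of $G-F$, and $d_F(C)=|V(C)|$ because $C$ is full. With $Y$ ranging over the other components,
$$|\mathcal C|-\rho_G(F)=\sum_{C\in\mathcal C}\frac{4-|V(C)|}2+\sum_Y\frac{2-d_F(Y)}2-1 .$$
The first sum is at most $w(D)/2$. Every $Y$ has $d_F(Y)\ge1$. If $d_F(Y)=1$, then $Y$ is one side of a bridge and so contains a leaf of the contracted tree. The components are disjoint, so the second sum is at most $\ell(D)/2$. Now apply Theorem 2. ∎

The bound is attained for every even value $w=t\ge4$. Take a simple 3-connected cubic graph on $t$ vertices and replace each vertex by a directed triangle. These triangles form a packing with $|\mathcal C|-\rho_G(\partial\mathcal C)=t/2-1$.

Moreover, the three subcubic digraphs without a CAI-partition exhibited in [2] all have $w+\ell=4$. They have, respectively, two digons, four pendant vertices, and four directed triangles.

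**Proof of Theorem 1.** The hypotheses give $\ell(D)=0$ and $w(D)\le3$. So Theorem 9 proves the first assertion.

Now suppose that $D$ has no directed triangle, and let $v$ be the prescribed vertex. Split $v$ into two or three vertices of degree one, one for each incident arc. The resulting digraph $D'$ is connected because $D-v$ is connected, and $w(D')=0$. Each side of a bridge of $D'$ contains a new vertex, since $D$ is bridgeless. Hence $\ell(D')\le3$, and $D'$ has a CAI-partition $(A',I')$.

Suppose a neighbour of $v$ lies in $I'$. Then its new pendant vertex is isolated in $D'[A']$, so it is the only vertex of $A'$. Another new pendant vertex and its neighbour then both lie in $I'$, which is impossible.

So all neighbours of $v$ lie in $A'$. Discarding the new pendant vertices and placing $v$ in the independent set gives the required partition of $D$. ∎

As in [2], CAI-partitions give cases of Neumann-Lara's conjecture that every oriented planar graph can be partitioned into two acyclic sets. The triangulations below may have vertices of odd degree, unlike those covered by [2] or by the dual form of Barnette's conjecture.

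**Corollary 10.** *Let $D$ be a plane 2-connected subcubic oriented graph without four vertex-disjoint directed triangles. Insert a new vertex in each face, join it to all vertices of that face, and orient the new edges arbitrarily. The resulting triangulation can be partitioned into a connected acyclic set and a set inducing a forest.*

*Proof.* Let $(A,I)$ be a CAI-partition of $D$, and let $S$ be the set of new vertices. A cycle $Q$ of the underlying graph on $I\cup S$ would alternate between $I$ and $S$. At a vertex $v\in I$ of $Q$, the two edges of $Q$ lie in different faces of $D$. So edges of $D$ leave $v$ on both sides of $Q$. Their other ends lie in $A$, which contradicts the connectivity of $D[A]$. ∎

## 6. Proof of Theorem 3

The problem is clearly in NP. For hardness we use a gadget taken from the degree-four counterexample in [2].

### The lock

A *lock* $L$ has vertices $0,\dots,7$ and arcs
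$$1\to0,\quad 0\to3,\quad 3\to2,\quad 2\to1,\quad 1\to4,\quad 4\to3,$$
$$4\to5,\quad 5\to2,\quad 0\to6,\quad 4\to6,\quad 3\to7,\quad 5\to7 .$$
It is 2-connected, and bipartite with classes $\{0,2,4,7\}$ and $\{1,3,5,6\}$. It is planar, with faces $0123$, $0146$, $0643$, $1254$, $3457$ and $2375$. The digraph $L-1$ is connected and acyclic, with topological order $0,4,3,5,2,6,7$.

To *lock an edge $xy$*, add a new copy of $L$ and the arcs $x\to1$ and $y\to2$. No other arcs are attached to this copy, so its vertices have degree at most four.

**Lemma 11.** *In every CAI-partition $(A,I)$, both ends of a locked edge $xy$ lie in $A$.*

*Proof.* At least one of $x,y$ lies in $A$. We cannot have $\{0,4\}\subseteq I$, since vertex $6$ would then be isolated in the digraph induced by $A$. Similarly, vertex $7$ shows that $\{3,5\}\not\subseteq I$.

Suppose that $1,2\in A$. The directed cycles $1032$, $1432$ and $1452$ force $I$ to meet each of $\{0,3\}$, $\{3,4\}$ and $\{4,5\}$. If $3\notin I$, then $0,4\in I$. If $3\in I$, then $4\notin I$, and so $5\in I$. Both outcomes were excluded.

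Hence exactly one of the adjacent vertices $1,2$ lies in $I$. Its neighbour outside the lock lies in $A$ by independence. The other of $1,2$ lies in $A$. It can reach the part of $A$ outside the lock only through its own outside neighbour, so that neighbour also lies in $A$. ∎

### The source problem

Satisfiability is NP-complete for formulas with at most three literals per clause and a planar variable–clause incidence graph [8]. We may assume that no clause is empty or contains a variable twice. We make two modifications, each preserving planarity and satisfiability.

First, while the incidence graph is disconnected, add a clause $x\vee y\vee z$, where $x,y$ are variables in different components and $z$ is new.

Second, apply the standard replacement of [16] to each variable with $d\ge3$ occurrences. Replace its occurrences by new variables $x_1,\dots,x_d$, in their cyclic order in the embedding, and add the clauses $\neg x_i\vee x_{i+1}$ with indices modulo $d$.

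The incidence graph is now connected and planar. Each variable occurs at most three times, and each literal at most twice.

### The construction

Build an oriented graph $D$ as follows.

- For each variable $x$, take a directed 8-cycle with two antipodal *terminals* $p_x$ and $p_{\neg x}$.
- For each clause $c$ with $s$ literals, take a directed $4s$-cycle with $s$ equally spaced terminals $q_{c,\lambda}$, one for each literal $\lambda$ of $c$.
- On each of these cycles, the non-terminal vertices form paths with three vertices. Lock both edges of every such path.
- For each occurrence of $\lambda$ in $c$, add a *link* arc $p_\lambda\to q_{c,\lambda}$. Also add a *bypass* arc from a cycle-neighbour of $p_\lambda$ to a cycle-neighbour of $q_{c,\lambda}$. Two occurrences of $\lambda$ use different neighbours of $p_\lambda$.

The remaining choices are made so that $D$ is planar. Draw each cycle around the corresponding vertex of the incidence graph, with its locks inside. Thicken each incidence edge into a band whose long sides are the link and the bypass, and whose short sides are cycle edges.

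At a variable there are at most three bands, so bands of the same literal $\lambda$ are consecutive. Attach them to distinct cycle edges at $p_\lambda$. At a clause, order the terminals as the bands arrive. Attach each band to whichever of the two cycle edges at $q_{c,\lambda}$ makes its link side end at $q_{c,\lambda}$.

The maximum degree is four. A terminal meets at most two links. A cycle-neighbour of a terminal meets one lock and at most one bypass. Every other cycle vertex meets two locks.

Colour the terminals $p_\lambda$ black and the terminals $q_{c,\lambda}$ white. This extends along the cycles and into the locks to a proper 2-colouring, so $D$ is bipartite.

Joining two disjoint 2-connected graphs by two disjoint edges gives a 2-connected graph. Since the incidence graph is connected, $D$ is 2-connected.

Finally, all links and bypasses point from variable cycles to clause cycles, and no arc leaves a lock. So every directed cycle of $D$ is a variable cycle, a clause cycle, or a cycle inside a lock.

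### Correctness

Suppose $D$ has a CAI-partition $(A,I)$. By Lemma 11, every variable cycle and every clause cycle has a terminal in $I$. Hence the literals $\lambda$ with $p_\lambda\in A$ contain no complementary pair, and some assignment makes them all true. Each clause $c$ has a terminal $q_{c,\lambda}\in I$, and its link forces $p_\lambda\in A$. So the formula is satisfied.

Conversely, take a satisfying assignment. Let $I$ consist of

- the terminal $p_\lambda$ for every false literal $\lambda$;
- for every clause $c$, one terminal $q_{c,\lambda}$ with $\lambda$ true;
- vertex $1$ of every lock.

This set is independent and meets every directed cycle. In $D-I$, each variable cycle and each clause cycle becomes a path. All bypasses survive, and they connect these paths. The remainder of each lock is connected and is attached to one of the paths through its vertex $2$. Thus $(V(D)\setminus I,\,I)$ is a CAI-partition. ∎
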